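\documentclass[a4paper,12pt]{amsart}
\usepackage{times,amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{prg}[thm]{}
\renewcommand{\theequation}{\thethm}

\newcommand{\ph}{\varphi}
\newcommand{\w}{\widetilde}
\newcommand{\wi}{\widehat}
\newcommand{\ma}{\mathcal}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathcal{N}_1}
\newcommand{\Nu}{\mathcal{N}^1}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\codim}{\operatorname{codim}}

\title[Fano $4$-folds with a rational fibration onto a $3$-fold]{A short proof of the Picard number bound for Fano $4$-folds with a rational fibration onto a $3$-fold}
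\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Casagrande and Secci proved that a smooth complex Fano $4$-fold with a rational contraction onto a $3$-fold is a product of surfaces or has Picard number at most $9$. We give a short proof of this theorem, which uses no classification of Fano or weak Fano $3$-folds, of fixed divisors in Fano $4$-folds, or of two-dimensional fibers.

A numerical estimate shows that a base of Picard number at least $8$ is, up to flops, the blow-up of $\pr^3$ at seven points. A linear relation among the lifts of three lines and of a twisted cubic then shows that the fibration has empty discriminant.
\end{abstract}
\maketitle

\section{Introduction}
\noindent Let $X$ be a smooth Fano $4$-fold over $\mathbb{C}$. When its Picard number $\rho_X$ is large, $X$ is a product of two del Pezzo surfaces: Casagrande proved this for $\rho_X>12$ in \cite{Cas24}, and for $\rho_X>9$ in \cite{Cas25}. The second result depends on the following theorem of Casagrande and Secci. Here a \emph{rational contraction} is a sequence of flips followed by a morphism with connected fibers onto a normal projective variety.
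\begin{thm}[\cite{CS}, Th.~1.3]\label{main}
Let $X$ be a smooth Fano $4$-fold admitting a rational contraction onto a $3$-fold. Then either $X$ is isomorphic to a product of surfaces, or $\rho_X\leq 9$.
\end{thm}
The earlier bound was $12$ \cite[Th.~1.2]{Cas20}. The value $9$ is attained by the Fano model of the blow-up of $\pr^4$ at eight general points \cite{CCF}.

In \cite{CS}, the elementary case of Th.~\ref{main} rests on the degree bounds of Prokhorov and Karzhemanov for singular Fano $3$-folds, and on classifications of weak Fano $3$-folds of Picard number two. The case of relative Picard number two comes at the end of a long analysis that identifies $X$ as a blow-up of a known $4$-fold. That analysis uses, among other things, the classifications of fixed prime divisors, of two-dimensional fibers, and of Fano bundles on $\pr^3$, as well as rationality criteria and Brauer groups.

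In this paper we prove Th.~\ref{main} without these tools. We use no result of \cite{CS} or \cite{Cas25}. Our subject is the bound; we do not recover the description of $X$ given in \cite[Th.~1.11]{CS}.

\medskip

\noindent{\bf Special rational contractions.}
A rational contraction $X\dasharrow Y$ onto a $3$-fold is \emph{special} if $Y$ is $\Q$-factorial and no divisor is sent to a curve or a point. One can always reduce to this case by changing $Y$ birationally. After flips, the map is then a conic bundle outside finitely many points of $Y$, so it has a discriminant divisor (see \ref{setting}). Th.~\ref{main} follows at once from the next statement.
\begin{thm}\label{refined}
Let $X$ be a smooth Fano $4$-fold, not a product of surfaces, and let $X\dasharrow Y$ be a special rational contraction onto a $3$-fold.
\begin{enumerate}[$(a)$]
\item We have $\rho_X-\rho_Y\leq 4$.
\item If $\rho_Y\geq 6$, then $\rho_X-\rho_Y\leq 2$.
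\item If $\rho_Y\geq 8$, then $\rho_X=9$. Moreover, up to flops, $Y$ is the blow-up of $\pr^3$ at seven points and the discriminant is empty.
\end{enumerate}
\end{thm}
For elementary contractions, the base in $(c)$ is identified in \cite[Cor.~6.4]{CS} under the assumption that it is smooth.

\medskip

\noindent{\bf Techniques and strategy of proof.}
The framework is due to Casagrande \cite[\S4]{Cas13}, \cite[\S6]{Cas20}, and is also that of \cite{CS}: one shows that $Y$ is weak Fano and that its divisorial contractions are blow-ups of smooth points, and then counts the points by means of $-K_Y^3>0$. We quote three general facts on Fano $4$-folds, stated in \S\ref{facts}. They concern the Lefschetz defect, flips, and special contractions. The simplification comes from three arguments.

First, we lift rational curves from $Y$ to the $4$-fold, controlling their degree by means of the vector field tangent to the fibers (Lemma \ref{lift}). This works through the singular points of $Y$ and the two-dimensional fibers, whatever they look like, and it determines the divisorial contractions of $Y$ directly.

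Second, when $\rho_Y\geq 8$ we blow down points until we reach a $3$-fold $V$ with $\rho_V=2$ and $-K_V^3>48$. We write $-K_V$ in terms of the two generators of the effective cone. This standard device is applied in \cite[\S4]{CS} to some of the cases; we observe that it gives $-K_V^3\leq 48$ in all of our cases, unless $V$ contracts to $\pr^3$ (Prop.~\ref{seven}).

Third, on the blow-up of $\pr^3$ at $p_1,\dotsc,p_7$, the twisted cubic through $p_1,\dotsc,p_6$ is numerically the sum of three lines. The lifts of these four curves satisfy the same relation up to exactly one fiber. If the discriminant were not empty, the projection from $p_7$ would produce a divisor that meets the fibers and misses the four lifts, which is absurd (Prop.~\ref{empty}). This step replaces the identification of $X$ in \cite[\S5]{CS}.

\medskip

\noindent{\bf Outline of the paper.}
Section \ref{prel} collects the quoted results, and a lemma on curves of anticanonical degree one. In Section \ref{secspecial} we compare curves in $Y$ with curves in the $4$-fold, and prove Th.~\ref{refined}$(a)$. In Section \ref{secbase} we describe the birational contractions of $Y$ and prove $(b)$. Section \ref{seceight} contains the proofs of $(c)$ and of Th.~\ref{main}.

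\section{Preliminaries}\label{prel}
\subsection{Notations}\label{notations}
Our references are \cite{KM} for birational geometry and \cite{HK} for Mori dream spaces. All varieties are complex.

A \emph{contraction} is a projective surjective morphism with connected fibers between normal varieties; it is \emph{$K$-negative} if $-K$ is relatively ample. A \emph{small $\Q$-factorial modification (SQM)} is a birational map between normal $\Q$-factorial projective varieties that is an isomorphism in codimension one. A rational contraction of a Mori dream space is thus a SQM followed by a contraction. A rational contraction of fiber type is \emph{special} if its target is $\Q$-factorial and the image of every prime divisor has codimension at most one. We often use the same symbol for a divisor and its transforms.

For a closed subset $D$ of a projective variety $M$, we denote by $\N(D,M)\subseteq\N(M)$ the span of the classes of curves in $D$. A prime divisor $D$ is \emph{fixed} if $h^0(nD)=1$ for all $n>0$. On a Mori dream space, a fixed prime divisor is the exceptional divisor of an elementary contraction of some SQM.

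The \emph{degree} of a curve is its anticanonical degree. A \emph{family of curves} is an irreducible closed subset of the Chow variety whose general member is an integral curve; its \emph{locus} is the union of its members.

Let $M$ be a $\Q$-factorial log Fano variety. Then $M$ is a Mori dream space \cite[Cor.~1.3.2]{BCHM}, so we can run a MMP for any divisor. If $M\dasharrow Z$ is a rational contraction with $Z$ $\Q$-factorial, then $Z$ is log Fano \cite[Lemma 2.8]{PS}, and the composition with a rational contraction of $Z$ is a rational contraction \cite[Rem.~2.8]{Cas13}. The exceptional locus of an elementary contraction of $M$ is covered by contracted rational curves \cite{Kaw91}. Elementary contractions of fiber type are $K$-negative, since $-K_M$ is big.

We call $M$ \emph{weak Fano} if $-K_M$ is nef and big. Two weak Fano $3$-folds related by a SQM have the same anticanonical model, so the numbers $K^3$ and $K^2\cdot D$, for $D$ a divisor, are the same on both.

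\begin{thm}[\cite{Wis}; \cite{AW}, Th.~4.1]\label{ando}
Let $g\colon M\to Z$ be a $K$-negative contraction of a smooth quasi-projective variety, with fibers of dimension at most one. Then $Z$ is smooth, and $g$ is a conic bundle or the blow-up of a smooth closed subset of pure codimension two.
\end{thm}
\begin{thm}[\cite{Fuj}, Th.~1]\label{fujita}
Let $Z$ be a projective $3$-fold with Gorenstein canonical singularities, and $L$ an ample Cartier divisor. If $K_Z+3L$ is not nef, then $Z\cong\pr^3$.
\end{thm}
\begin{thm}[\cite{Sei}; \cite{BW}, Prop.~1.2]\label{fields}
A vector field on an integral surface, that is, a derivation of its structure sheaf, lifts to the minimal resolution of the normalization.
\end{thm}
We also need two standard computations.
\begin{remark}\label{formula}
Let $g\colon M\to Z$ be a conic bundle between smooth varieties, with discriminant $\Delta_g$. Then $g_*(K_M^2)\sim-4K_Z-\Delta_g$.

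Indeed, embed $M$ in $\pr_Z(g_*\ol_M(-K_M))$. Let $\eta$ be the tautological class, $c$ the first Chern class of the bundle, and $2\eta+L$ the class of $M$, with $L$ pulled back from $Z$. Adjunction gives $L\sim-c-K_Z$. Hence $\Delta_g\sim2c+3L\sim-c-3K_Z$ and $g_*(K_M^2)\sim2c+L\sim c-K_Z$.
\end{remark}
\begin{remark}\label{surface}
Let $G$ be an integral uniruled projective surface, either Gorenstein or normal and $\Q$-factorial. Let $\mu\colon G'\to G$ be the minimal resolution of its normalization. Let $C\subset G$ be the image of a general line if $G'\cong\pr^2$, and otherwise of a general fiber of any $\pr^1$-fibration on $G'$. Then $-K_G\cdot C\leq 3$, with equality only if $G\cong\pr^2$.

Indeed $\mu^*K_G=K_{G'}+\Theta$, where $\Theta$ is effective, and is non-zero if $G$ is not normal.
\end{remark}

\subsection{Fano $4$-folds and exceptional lines}\label{facts}
From now on {\bf $X$ is a smooth Fano $4$-fold that is not a product of surfaces.} The last assumption enters only through the following bound on the Lefschetz defect.
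\begin{thm}[\cite{Cas12}, Th.~1.1]\label{defect}
Every prime divisor $D\subset X$ satisfies $\codim\N(D,X)\leq 3$.
\end{thm}
\begin{proposition}[\cite{Cas20}, Prop.~2.13 and 2.20; \cite{Cas13}, Rem.~3.7]\label{special}
\
\begin{enumerate}[$(a)$]
\item Every rational contraction of fiber type of a Mori dream space is a special rational contraction followed by a birational morphism.
\item Every rational contraction of $X$ is a SQM followed by a $K$-negative contraction.
\item The target of a special rational contraction of $X$ is locally factorial, has canonical singularities, and is smooth in codimension two.
\end{enumerate}
\end{proposition}
\begin{proposition}[\cite{Cas13}, Rem.~3.6, based on \cite{Kaw89}]\label{sqm}
Let $X\dasharrow\w{X}$ be a SQM. Then $\w{X}$ is smooth, and the map factors as
$$X\stackrel{p}{\longleftarrow}\wi{X}\stackrel{q}{\longrightarrow}\w{X},$$
where $p$ blows up finitely many disjoint planes $L_i\cong\pr^2$ with normal bundle $\ol(-1)^{\oplus 2}$, and $q$ blows up disjoint curves $\ell_i\cong\pr^1$ with normal bundle $\ol(-1)^{\oplus 3}$. The common exceptional divisors $P_i\cong L_i\times\ell_i$ have normal bundle $\ol(-1,-1)$.
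\end{proposition}
The curves $\ell_i$ are the \emph{exceptional lines} of $\w{X}$; they have degree $-1$. We have
$$q^*(-K_{\w{X}})=p^*(-K_X)+\textstyle\sum_iP_i.$$
Therefore every other integral curve in $\w{X}$ has positive degree, and those of degree one miss the exceptional lines. Integral curves of degree one are bounded, because they have degree one in $X$ too.

The next lemma takes the place of the classification of fixed prime divisors. For related statements see \cite[Cor.~3.14]{Cas13} and \cite[Lemma 2.18]{Cas17}.
\begin{lemma}\label{degreeone}
Let $D\subset\w{X}$ be a prime divisor which is the locus of a family $\ma{V}$ of curves of degree one. Then:
\begin{enumerate}[$(a)$]
\item an exceptional line that meets $D$ is a component of a member of $\ma{V}$;
\item $\codim\N(D,\w{X})\leq 3$.
\end{enumerate}
\end{lemma}
\begin{proof}
The transforms of the general members of $\ma{V}$ determine a family of curves in $\wi{X}$, whose locus is the transform $\wi{D}$ of $D$. Every member $\Gamma$ of this family satisfies $q_*\Gamma\in\ma{V}$, $p^*(-K_X)\cdot\Gamma=1$, and $P_j\cdot\Gamma=0$ for all $j$. Since $-K_X$ is ample, $\Gamma$ is the sum of one integral curve $\Gamma_0$ and of curves $\{pt\}\times\ell_j\subset P_j$.

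If $\ell_i$ meets $D$, then $P_i$ meets some member $\Gamma$. Suppose that $\Gamma$ has no component $\{pt\}\times\ell_i$. Then $\Gamma_0$ meets $P_i$ and $P_i\cdot\Gamma_0=0$, so that $\Gamma_0\subset P_i$. This is impossible, because $-P_i$ is ample on $P_i$. Hence $\ell_i$ is a component of $q_*\Gamma$, which is $(a)$.

Let $A$ be a divisor on $\w{X}$ which is numerically trivial on $D$, and $A_X$ its transform in $X$. We have $p^*A_X=q^*A+\sum_i(A\cdot\ell_i)P_i$. If $P_i$ meets $\wi{D}$, then $\ell_i\subset D$ by $(a)$, so $A\cdot\ell_i=0$. Thus $A_X$ is numerically trivial on $p(\wi{D})$. This gives $\codim\N(D,\w{X})\leq\codim\N(p(\wi{D}),X)$, and $(b)$ follows from Th.~\ref{defect}.
\end{proof}

\section{Special rational contractions}\label{secspecial}
\noindent In this section we fix the setting, and relate curves of small degree in the base to exceptional lines.
\begin{prg}\label{setting}
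Let $X\dasharrow Y$ be a special rational contraction with $\dim Y=3$. By Prop.~\ref{special} it factors as
$$X\dasharrow\w{X}\stackrel{f}{\longrightarrow}Y,$$
with $f$ a $K$-negative contraction, and $Y$ is locally factorial with isolated canonical singularities. No exceptional line is contracted by $f$.

Since $f$ is special, its fibers have dimension one over the complement $U$ of a finite subset of $Y$, and $\w{X}\smallsetminus f^{-1}(U)$ has codimension at least two. By Th.~\ref{ando}, $U$ is smooth and $f$ is a conic bundle over $U$. We denote by $F$ a general fiber. The {\bf discriminant} $\Delta\subset Y$ is the closure of the discriminant divisor of this conic bundle.

If $B\subset Y$ is a prime divisor, every component of $f^{-1}(B)$ is a divisor dominating $B$. Let $B_1,\dotsc,B_m\subseteq\Delta$ be the prime divisors with reducible inverse image. Then $f^*B_i=E_i+E_i'$, and the general fiber over $B_i$ is the sum of two curves $e_i\subset E_i$ and $e_i'\subset E_i'$ of degree one. We have $E_i\cdot e_i=-E_i\cdot e_i'<0$.

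If $Y\dasharrow Y'$ is a SQM, the composition $X\dasharrow Y'$ is again a special rational contraction. Hence {\bf whatever we prove for $Y$ holds for all its SQM's.} The $B_i$ do not depend on the model, being the prime divisors dominated by two prime divisors of $X$.
\end{prg}
Parts $(b)$ and $(c)$ below are known, and we follow the arguments of \cite[Lemmas 3.4 and 3.5]{Cas20}, \cite{Rom}, and \cite[\S3.2]{CS}.
\begin{lemma}\label{disc}
In the setting of \ref{setting}:
\begin{enumerate}[$(a)$]
\item $f(\ell)\cap\Delta=\emptyset$ for every exceptional line $\ell$;
\item $B_1,\dotsc,B_m$ are pairwise disjoint;
\item $K_{\w{X}},E_1,\dotsc,E_m$ give a basis of $\Nu(\w{X})/f^*\Nu(Y)$, and $\rho_X-\rho_Y=m+1\leq 4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each component of $f^{-1}(\Delta)$ is the locus of a family of curves of degree one contracted by $f$. So $(a)$ follows from Lemma \ref{degreeone}$(a)$.

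If $B_1$ and $B_2$ meet, they do so along a curve, hence at some point of $U$. The conic over this point is a limit both of $e_1+e_1'$ and of $e_2+e_2'$. Thus $e_1$ is numerically equivalent to $e_2$ or to $e_2'$, although $E_1\cdot e_1<0=E_1\cdot e_2=E_1\cdot e_2'$. This proves $(b)$.

A $\Q$-divisor with zero intersection with $F$ is $\Q$-linearly equivalent to one whose support does not dominate $Y$, so the classes in $(c)$ span. Intersecting with $F,e_1,\dotsc,e_m$ shows that they are independent. Finally, if $m\geq 2$, the $m$ divisors $f^*B_2,E_2,\dotsc,E_m$ have independent classes and are disjoint from $E_1$. Lemma \ref{degreeone}$(b)$ applied to $E_1$ gives $m\leq 3$.
\end{proof}
Comparing a rational curve in the base with a minimal section over it is a classical method, see \cite{Wis} and \cite[Rem.~2.5]{CS}. In the following version the curve need not be contained in $U$.
\begin{lemma}\label{lift}
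Let $C\subset Y$ be a rational curve with $C\not\subset\Delta$ and $-K_Y\cdot C\leq 1$, and let $\Sigma\subset\w{X}$ be the surface swept out by the general fibers over $C$. Then one of the following holds:
\begin{enumerate}[$(i)$]
\item $-K_Y\cdot C\geq 0$, and $f$ maps some exceptional line birationally onto $C$;
\item $-K_Y\cdot C=1$, and $\Sigma$ is the locus of a family of curves of degree one.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the line bundle $\ma{T}:=\ol_{\w{X}}(-K_{\w{X}}+f^*K_Y)$. Over $U$, the pullback of forms $f^*\omega_Y\to\Omega^3_{\w{X}}\cong T_{\w{X}}\otimes\omega_{\w{X}}$ gives a map $v\colon\ma{T}\to T_{\w{X}}$. It extends to $\w{X}$, because the complement of $f^{-1}(U)$ has codimension at least two. Where $f$ is smooth, $v$ is an isomorphism onto the tangent line to the fiber. In particular $v$ is tangent to $\Sigma$ at a general point of $\Sigma$, so it preserves the ideal of $\Sigma$.

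Let $\Sigma'$ be the minimal resolution of the normalization of $\Sigma$. By Th.~\ref{fields}, applied locally, $v$ induces a map $v'\colon\ma{T}_{|\Sigma'}\to T_{\Sigma'}$. The surface $\Sigma'$ has a $\pr^1$-fibration over the normalization of $C$. If $\sigma$ is a section, then at a general point of $\sigma$ the image of $v'$ is the tangent line to the fiber. So the induced map $\ma{T}_{|\sigma}\to\ma{N}_{\sigma/\Sigma'}$ is non-zero. Taking degrees, and writing $\bar\sigma$ for the image of $\sigma$ in $\w{X}$, we get
\stepcounter{thm}
\begin{equation}\label{section}
-K_{\w{X}}\cdot\bar\sigma\leq-K_Y\cdot C+\sigma^2.
\end{equation}

The ruled surface $\Sigma'$ dominates a Hirzebruch surface, so we can choose $\sigma$ with $\sigma^2\leq 0$. If $\sigma^2<0$, then $\bar\sigma$ has non-positive degree. Thus it is an exceptional line, of degree $-1$, and \eqref{section} gives $(i)$. If $\sigma^2=0$, then $\sigma$ moves in a pencil of sections. The image of a general member is not an exceptional line, so it has positive degree, and \eqref{section} gives $(ii)$.
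\end{proof}
The next argument is taken from the proof of \cite[Lemma 4.5]{Cas13}.
\begin{lemma}\label{small}
Let $g\colon Y\to Z$ be a small contraction and $\Gamma$ a one-dimensional fiber of $g$. Then $\Gamma$ contains the image of an exceptional line.
\end{lemma}
\begin{proof}
We work over an open subset of $Z$ over which $\Gamma$ is the only non-trivial fiber of $g$. Since $\w{X}$ is log Fano, the relative cone of curves of $g\circ f$ is spanned by finitely many contractible extremal rays. One of them, say $R$, is not contracted by $f$. The contraction of $R$ is small, since its exceptional locus lies in $f^{-1}(\Gamma)$. Its non-trivial fibers are finite over $\Gamma$, so they have dimension one. By Th.~\ref{ando} $R$ is not $K$-negative, and therefore the curves in $R$ are exceptional lines.
\end{proof}

\section{Birational geometry of the base}\label{secbase}
\noindent We keep the setting of \ref{setting}, and {\bf assume that $\rho_Y\geq 6$.} When $\rho_X-\rho_Y\leq 2$, the following description is contained in \cite[Lemmas 4.5 and 4.6]{Cas13} and \cite[\S5 and \S6]{CS}. The proof below does not depend on $\rho_X-\rho_Y$.
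\begin{proposition}\label{contractions}
Let $g\colon Y\to Z$ be a birational elementary contraction.
\begin{enumerate}[$(a)$]
\item If $g$ is small, then $K_Y$ and all components of $\Delta$ are trivial on $\NE(g)$.
\item If $g$ is divisorial, then it is the blow-up of a smooth point, and $\Exc(g)\not\subset\Delta$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $g$ is small. By Lemma \ref{small} it contracts the image $C$ of an exceptional line. We have $C\cap\Delta=\emptyset$ by Lemma \ref{disc}$(a)$, and then $-K_Y\cdot C\geq 0$ by Lemma \ref{lift}. The same inequality holds for the flip of $g$, which reverses the sign of $K$. Hence $K_Y\cdot C=0$, and we have $(a)$.

Suppose that $G:=\Exc(g)$ is a divisor, and let $D$ be a component of $f^{-1}(G)$. Since $g$ is elementary and $\dim g(G)\leq 1$, we have $\dim\N(G,Y)\leq 2$. Thus
$$\codim\N(D,\w{X})\geq\codim\N(G,Y)\geq\rho_Y-2\geq 4.$$
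By Lemma \ref{degreeone}$(b)$, $D$ is not the locus of a family of curves of degree one. In particular $G\not\subset\Delta$, and $D=f^{-1}(G)$.

The surface $G$ is Gorenstein and is covered by rational curves contracted by $g$. Let $C\subset G$ be a general curve as in Rem.~\ref{surface}; if $g(G)$ is a curve, we use the fibration induced by $g$. Then $G\cdot C\leq -1$. Being general, $C$ is neither contained in $\Delta$ nor the image of an exceptional line. If $-K_Y\cdot C\leq 1$, we are in case $(ii)$ of Lemma \ref{lift}, and by varying $C$ we get a family of curves of degree one with locus $D$. This has been excluded, so
$$2\leq-K_Y\cdot C=-K_G\cdot C+G\cdot C\leq 3-1.$$
Equality holds, hence $G\cong\pr^2$ with normal bundle $\ol(-1)$. Since $G$ is a smooth Cartier divisor, $Y$ is smooth along $G$, and we have $(b)$.
\end{proof}
\begin{corollary}\label{weak}
The $3$-fold $Y$ is weak Fano, and:
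\begin{enumerate}[$(a)$]
\item $K_Y^2\cdot G=4$ for every fixed prime divisor $G\subset Y$;
\item $Y$ has only finitely many integral curves of degree zero, and they are disjoint from $\Delta$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Prop.~\ref{contractions}, the big divisor $-K_Y$ is zero on the small extremal rays and positive on the others. So $Y$ and all its SQM's are weak Fano. We may then check $(a)$ on a SQM where $G$ is the exceptional divisor of the blow-up of a smooth point, and there it is clear.

Let $\ph$ be the contraction defined by a multiple of $-K_Y$. A prime divisor $G$ contracted by $\ph$ would be fixed with $K_Y^2\cdot G=0$, so $\ph$ contracts only finitely many curves. The cone $\NE(\ph)$ is spanned by small rays, hence $\Delta$ is trivial on it. Thus every component of a non-trivial fiber $\Gamma$ of $\ph$ is either contained in $\Delta$ or disjoint from $\Delta$. At least one is disjoint from $\Delta$, by Lemmas \ref{small} and \ref{disc}$(a)$. Since $\Gamma$ is connected, all of them are.
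\end{proof}
\begin{lemma}\label{blowdown}
Let $k\colon Y\dasharrow V$ be a birational rational contraction with $V$ $\Q$-factorial. After replacing $Y$ with a SQM, $k$ is the blow-up of $r:=\rho_Y-\rho_V$ distinct smooth points. In particular $V$ is weak Fano and locally factorial, with isolated canonical singularities, and $-K_V^3=-K_Y^3+8r>8r$.
\end{lemma}
\begin{proof}
We may assume that $k$ is regular; let $G_1,\dotsc,G_r$ be its exceptional prime divisors. Run a MMP for $\sum_iG_i$ over $V$. By the negativity lemma, after some flips it reaches a divisorial contraction, say of $G_1$. On this SQM of $Y$ we have $G_1\cong\pr^2$ with normal bundle $\ol(-1)$, by Prop.~\ref{contractions}. A line $C\subset G_1$ satisfies $-1+\sum_{i>1}G_i\cdot C<0$, so $G_1$ is disjoint from the other $G_i$.

Without contracting $G_1$, we repeat the argument with $\sum_{i>1}G_i$. The flips take place in the support of this divisor, so they do not affect $G_1$. After $r$ steps, the $G_i$ are disjoint planes with normal bundle $\ol(-1)$, each mapped to a point of $V$. Their union is $\Exc(k)$ because $V$ is $\Q$-factorial, so $k$ is the blow-up of $r$ smooth points. Finally $k^*(-K_V)=-K_Y+2\sum_iG_i$ is trivial on each $G_i$, and hence is nef.
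\end{proof}
\begin{proposition}\label{two}
We have $m\leq 1$, that is, $\rho_X-\rho_Y\leq 2$.
\end{proposition}
\begin{proof}
Suppose that $m\geq 2$, and let $A$ be ample on $Y$. By Prop.~\ref{contractions}$(b)$, applied to the SQM's of $Y$, the divisors $B_1$ and $B_2$ are not fixed, so $A\cdot B_i^2\geq 0$. They are disjoint, so $A\cdot B_1\cdot B_2=0$. By the Hodge index theorem their classes are proportional. Hence there is a rational function $u$ with divisor $n_1B_1-n_2B_2$, for some $n_1,n_2>0$.

On every SQM of $Y$ the divisors $B_1$ and $B_2$ are disjoint (Lemma \ref{disc}$(b)$), so $u$ is a morphism to $\pr^1$ on each of them. It follows that $u$ is constant on every fixed prime divisor, since such a divisor becomes $\pr^2$ on some SQM.

Let $\pi\colon Y\to S$ be the contraction of an extremal ray on which $B_1$ is positive. Then $u$ is finite on the fibers of $\pi$, so these have dimension at most one. By Prop.~\ref{contractions}, $\pi$ is neither small nor divisorial. Thus $S$ is a surface, and since $\rho_S\geq 3$, an elementary contraction of $S$ is birational and contracts a curve $\Gamma$. A component of $\pi^*\Gamma$ is a fixed prime divisor containing curves contracted by $\pi$. So $u$ is not constant on it, a contradiction.
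\end{proof}

\section{The case $\rho_Y\geq 8$}\label{seceight}
\noindent In this section we complete the proofs of Theorems \ref{refined} and \ref{main}. We keep the setting of \ref{setting}, and in \ref{ranktwo} -- \ref{empty} we {\bf assume that $\rho_Y\geq 8$.}
\begin{lemma}\label{ranktwo}
There is a birational rational contraction $Y\dasharrow V$ with $V$ $\Q$-factorial and $\rho_V=2$.
\end{lemma}
\begin{proof}
It is enough to find a MMP that contracts at least $\rho_Y-2$ divisors. If $Y$ has no rational contraction onto a surface, a MMP for $K_Y$ will do, because it ends with an elementary contraction onto a point or a curve.

Otherwise, by Prop.~\ref{special}$(a)$, we may replace $Y$ with a SQM having a special contraction $\pi\colon Y\to S$ onto a surface. The cone $\NE(\pi)$ has a $K$-negative extremal ray. Since $\pi$ sends no divisor to a point, this ray is of fiber type by Prop.~\ref{contractions}. If $S'$ is the target of its contraction, the birational morphism $S'\to S$ is an isomorphism, for the same reason. Thus $\rho_S=\rho_Y-1$.

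The composition $X\dasharrow S$ is special, so $S$ is smooth by Prop.~\ref{special}$(c)$. It is a rational surface with $\rho_S\geq 3$, so it has a birational morphism onto some $\mathbb{F}_n$ with $n\geq 1$. The exceptional curves and the transform of the negative section are $\rho_S-1$ curves with negative definite intersection matrix; let $\Gamma$ be their sum. No multiple of $\pi^*\Gamma$ moves, so a MMP for $\pi^*\Gamma$ contracts all its components, and there are at least $\rho_Y-2$ of them.
\end{proof}
\begin{proposition}\label{seven}
Up to flops, $Y$ is the blow-up of $\pr^3$ at seven distinct points.
\end{proposition}
\begin{proof}
If $Y$ has a birational rational contraction onto $\pr^3$, Lemma \ref{blowdown} gives $64>8(\rho_Y-1)$. Then $\rho_Y=8$, and the statement follows from the same lemma. We assume that there is no such map, and derive a contradiction.

Let $V$ be as in Lemma \ref{ranktwo}. Lemma \ref{blowdown} applies to $V$ and to all its SQM's, and gives $-K_V^3>48$. The two boundary rays of the movable cone of $V$ correspond to elementary contractions $g_i\colon V_i\to Z_i$, for $i=1,2$, where $V_i$ is a SQM of $V$ and $g_i$ is not small. Define a divisor $D_i$ on $V_i$ as:
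\begin{enumerate}[$\bullet$]
\item the exceptional divisor, if $\dim Z_i=3$;
\item $g_i^*C_i$, where $C_i\subset Z_i$ is a curve with $-K_{Z_i}\cdot C_i\leq 3$ (Rem.~\ref{surface}), if $\dim Z_i=2$;
\item a general fiber, if $\dim Z_i=1$.
\end{enumerate}
In the second case $Z_i$ is a $\Q$-factorial rational surface and $g_i$ is equidimensional, so $D_i$ has integer coefficients. Thus $D_1$ and $D_2$ are Cartier on every SQM of $V$. They span $\Eff(V)$, so we can write $-K_V\equiv a_1D_1+a_2D_2$ with $a_1,a_2>0$. Setting $d_i:=K_V^2\cdot D_i=K_{V_i}^2\cdot D_i$, we have
$$-K_V^3=a_1d_1+a_2d_2.$$
We bound $d_1$ and $a_2$ by looking at $g_1$.

\smallskip

\emph{If $\dim Z_1=3$, then $d_1=4$ and $a_2\leq 3$.} Lemma \ref{blowdown} applies to $Z_1$, and shows that $V$ is a SQM of the blow-up of $Z_1$ at a smooth point, with exceptional divisor $D_1$. So $d_1=4$. Moreover $-K_{Z_1}\equiv a_2L$, where $L:=(g_1)_*D_2$ is Cartier and ample. Since $Z_1\not\cong\pr^3$, Th.~\ref{fujita} gives $a_2\leq 3$.

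\smallskip

\emph{If $\dim Z_1=2$, then $d_1\leq 12$ and $a_2\leq 2$.} The singularities of $V_1$ are isolated, so by Th.~\ref{ando} $g_1$ is a conic bundle outside finitely many points of $Z_1$. Rem.~\ref{formula} and $\rho_{Z_1}=1$ give
$$d_1=(-4K_{Z_1}-\Delta_{g_1})\cdot C_1\leq 12.$$
A general fiber $\Gamma$ satisfies $2=-K_{V_1}\cdot\Gamma=a_2\,D_2\cdot\Gamma$, so $a_2\leq 2$.

\smallskip

\emph{If $\dim Z_1=1$, then $d_1\leq 8$ and $a_2\leq 2$.} Here $D_1$ is a smooth del Pezzo surface with $K_{D_1}^2=d_1$. By Lemma \ref{blowdown} we may assume that $Y$ is a blow-up of $V_1$ at some points. The fiber of $Y\to Z_1$ over the image of one of these points is reducible, so all its components are fixed. By Cor.~\ref{weak}$(a)$, $d_1$ is a multiple of $4$. Thus $d_1\leq 8$ and $D_1\not\cong\pr^2$. Then $D_1$ contains a curve $\Gamma$ of degree two, and $a_2\leq 2$ as before.

\smallskip

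The same bounds hold with the indices exchanged. Hence
$$-K_V^3\leq\begin{cases}
3\cdot 4+3\cdot 4=24&\text{if both $g_i$ are divisorial,}\\
2\cdot 4+3\cdot 12=44&\text{if exactly one is,}\\
2\cdot 12+2\cdot 12=48&\text{if neither is.}
\end{cases}$$
This contradicts $-K_V^3>48$.
\end{proof}
\begin{proposition}\label{empty}
If $Y$ is the blow-up of $\pr^3$ at seven distinct points $p_1,\dotsc,p_7$, then $\Delta=\emptyset$.
\end{proposition}
\begin{proof}
By Cor.~\ref{weak}, $Y$ has no curve of negative degree and finitely many of degree zero. So no three of the points are collinear. No four are coplanar either, because of the pencil of conics through them. Let $\gamma_0\subset Y$ be the transform of the twisted cubic through $p_1,\dotsc,p_6$, and let $\gamma_1,\gamma_2,\gamma_3$ be the transforms of the lines $\overline{p_1p_2}$, $\overline{p_3p_4}$, $\overline{p_5p_6}$. Since $-K_Y$ is nef, none of these four curves passes through $p_7$. They have degree zero, and
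$$\gamma_0\equiv\gamma_1+\gamma_2+\gamma_3.$$
By Cor.~\ref{weak}$(b)$ and Lemma \ref{lift}, each $\gamma_j$ is the birational image of an exceptional line $\ell_j\subset\w{X}$. We claim that
\stepcounter{thm}
\begin{equation}\label{relation}
\ell_0\equiv\ell_1+\ell_2+\ell_3+F.
\end{equation}
Indeed the two sides have the same class in $\N(Y)$, and the same degree $-1=-3+2$. Both have intersection zero with every $E_i$, by Lemma \ref{disc}$(a)$. So the claim follows from Lemma \ref{disc}$(c)$.

\smallskip

Assume that $\Delta\neq\emptyset$. Write $\Delta\equiv aH-\sum_ib_iG_i$, where $H$ is the pullback of a plane and $G_i$ is the exceptional divisor over $p_i$. By Cor.~\ref{weak}$(b)$, $\Delta$ misses the transforms of all the lines $\overline{p_ip_j}$. Hence $a=b_i+b_j$ for all $i\neq j$, and $\Delta$ is numerically a positive multiple of $-K_Y$.

Let $\pi\colon Y\to\pr^2$ be the morphism given by the projection from $p_7$. A general fiber $C\cong\pr^1$ of $\pi$ lies in $U$ and has degree two, so it meets $\Delta$. The surface $\Sigma:=f^{-1}(C)$ is a general fiber of $\pi\circ f$. Thus it is smooth, it contains no exceptional line, and $K_\Sigma=K_{\w{X}|\Sigma}$. The conic bundle $\Sigma\to C$ has a singular fiber, so it dominates some $\mathbb{F}_n$ with $n\geq 1$, and has a section $\sigma$ with $\sigma^2<0$. Then
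$$1\leq-K_{\w{X}}\cdot\sigma=2+\sigma^2\leq 1.$$

By varying $C$ we obtain a family of rational curves of degree one, contracted by $\pi\circ f$, whose locus $N$ dominates $Y$. We have $N\neq\w{X}$, since a covering family of rational curves has degree at least two. So $N$ is a prime divisor with $N\cdot F>0$.

No $\gamma_j$ is contracted by $\pi$, so no $\ell_j$ is a component of a member of this family. By Lemma \ref{degreeone}$(a)$, $N$ is disjoint from $\ell_0,\dotsc,\ell_3$. Now \eqref{relation} gives $N\cdot F=0$, a contradiction.
\end{proof}
\begin{proof}[Proof of Th.~\ref{refined}]
Part $(a)$ is Lemma \ref{disc}$(c)$, and $(b)$ is Prop.~\ref{two}. Let $\rho_Y\geq 8$. By Prop.~\ref{seven} we may assume that $Y$ is the blow-up of $\pr^3$ at seven points, and then $\Delta=\emptyset$ by Prop.~\ref{empty}. In particular $m=0$, so $\rho_X=\rho_Y+1=9$.
\end{proof}
\begin{proof}[Proof of Th.~\ref{main}]
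Suppose that $X$ is not a product of surfaces. By Prop.~\ref{special}$(a)$ there is a special rational contraction $X\dasharrow Y$ with $\dim Y=3$. The bound $\rho_X\leq 9$ follows from Th.~\ref{refined}$(a)$ if $\rho_Y\leq 5$, from $(b)$ if $\rho_Y\in\{6,7\}$, and from $(c)$ if $\rho_Y\geq 8$.
\end{proof}

\end{document}
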